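\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\Large\bf Gaussian Channels with Feedback: Minimal Linear Codes\\
and the Exact Order of Error Decay}
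\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Elia proposed a Kalman filter code that achieves the feedback capacity
of a scalar finite-order Gaussian channel with doubly exponential error decay.
We construct such a code for every finite-order channel, with any number of
inputs and outputs and with no stability or minimum-phase assumption. Its
dimension is the rank of the unique solution of a convex program, and no linear
code of smaller dimension, time-varying or not, achieves capacity. We then
determine the order of the best error probability over all codes. At any rate
below capacity it is the reciprocal of a tower of exponentials, and we find the
height of the tower up to an additive constant. For scalar stationary noise with
an arbitrary Paley--Wiener spectrum we find the height to first order. Finally,
finite-dimensional time-invariant codes remain optimal for every positive
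real-analytic noise spectrum, but not for every smooth one. Our counterexample
disproves the general form of Kim's assertion that an optimal input needs no
feedback-independent component.
\end{abstract}

\section{Introduction}\label{sec:intro}

Noiseless feedback allows very simple and very reliable codes for Gaussian
channels. \cite{SK} gave a linear code, the Schalkwijk--Kailath (SK) code, that
achieves the capacity of the additive white Gaussian noise (AWGN) channel with
doubly exponential error decay. \cite{Butman} adapted it to channels with
memory, \cite{CP} characterized the finite-horizon feedback capacity,
\cite{YKT} described optimal inputs in state space, and \cite{Elia} identified
the rate of a linear code with the degree of instability of its encoder. Building
on these works, Liu and Elia \cite[Theorem~1]{LE} proposed a capacity-achieving
Kalman filter code for scalar, stable, minimum-phase channels of order $m\ge1$.
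Its dimension is at most $m$ and its error decays doubly exponentially.

\cite{Kim} gave a variational formula for the feedback capacity under stationary
noise, and asserted that the feedback-independent component of an optimal input
can always be removed. This is the step on which the optimality of SK codes
rests, and \cite{DO} found a gap in its proof. For scalar rational spectra the
gap is now closed. \cite{FS} proved the assertion and gave an SK code with
doubly exponential error decay, \cite{SXH} settled existence and uniqueness of
the optimal filter, and \cite{SH} obtained optimal codes of dimension at most $m$
by Hermite interpolation. For general spectra, \cite{SXH} showed that removing
the independent component does not change the supremum in the formula.

For multi-input multi-output (MIMO) channels, \cite{SKH} expressed the capacity
as a convex program; see also \cite{Gattami,RE}. The explicit code in \cite{SKH}
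is for scalar channels with no independent component, and a code for inputs that
have such a component is left open there.

Doubly exponential decay is far from optimal. Following \cite{Zig}, \cite{GN}
showed that on the AWGN channel the number of exponentiations can grow linearly
with the coding length, and gave a converse with the same slope. \cite{Ihara}
obtained multiple-exponential decay under stationary colored noise, at rates
below a certain lower bound on the capacity.

This paper strengthens the theorem of \cite{LE}, and its successors, in three
directions. First, we give a Kalman filter code for all finite-order MIMO
channels and prove that its dimension is the least possible. We do not need the
independent component to vanish: an orthogonal change of coordinates regenerates
it from the receiver's estimation error. Second, we replace the doubly
exponential bound by matching upper and lower bounds on the number of
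exponentiations, at all rates below capacity. Third, we go beyond rational
spectra, where the assertion of \cite{Kim} turns out to hold for positive analytic
spectra and to fail for a smooth one.

Section~\ref{sec:model} describes the channels. Section~\ref{sec:sol} presents
the code and the three coding theorems. Sections~\ref{sec:ric}--\ref{sec:tower}
prove the theorem on finite-order channels, and Section~\ref{sec:ex} gives an
example. The appendices treat non-rational spectra.

\textbf{Notations:} Time starts at $0$, and $y^t:=(y_0,\dots,y_t)$. A prime
denotes transposition, and $|\xi|_Q^2:=\xi'Q\xi$. Logarithms are natural, and
$\log^*x$ is the number of times $\log$ must be applied to $x$ to reach a value
at most $1$. The variable $z$ is the unit delay, $\int$ is the mean over $|z|=1$,
and $H^2$ is the Hardy space of the disk. The letter $c$ denotes a large
constant that may change from line to line. It never depends on the coding
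length or on the code.

\section{Channel model}\label{sec:model}

\subsection{Finite-order channel with white noise}

Our main model has intersymbol interference and is at initial rest, as in
\cite{LE}:
\begin{equation}
\text{channel }\calF:\qquad s_{t+1}=Fs_t+Gu_t,\qquad y_t=Hs_t+Du_t+N_t,\qquad s_0=0 .
\end{equation}
Here $u_t\in\bbR^p$, $y_t\in\bbR^q$, $s_t\in\bbR^m$ with $m\ge0$, and the $N_t$
are independent $\calN(0,I_q)$. We assume only that the transfer function is not
zero. Without loss of generality $(F,G)$ is controllable and $(F,H)$ is
observable. Let $D_0:=D$ and $D_j:=HF^{j-1}G$ for $j\ge1$. The \emph{delay}
$\delta$ is the least $j$ with $D_j\ne0$. The channels of \cite{LE} have
$p=q=1$ and $\delta=0$.

\subsection{Colored Gaussian noise channel}

Let $\tilde y=\mathcal H(z)u+\calZ(z)N$, where $\mathcal H$ and $\calZ$ are
causal rational matrices at initial rest and $\calZ(0)$ is invertible. Filtering
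the output by $\calZ^{-1}$ gives an equivalent channel of the form $\calF$, so
rational colored noise is already covered.

For non-rational noise we consider the scalar channel
\begin{equation}\label{color}
y_t=u_t+Z_t ,
\end{equation}
where $\{Z_t\}$ is zero-mean stationary Gaussian with spectral density $S$, and
$\log S$ is integrable (the Paley--Wiener condition). We use two published facts
about \eqref{color}.

(F1) \cite{CP}: Every code of length $n$ and power $P$ carries mutual
information at most $nC_n(P)$, where
\[
C_n(P):=\max\frac1{2n}\log\frac{\det\big(\Gamma\Gamma'+(I+B)K_Z(I+B)'\big)}{\det K_Z}.
\]
Here $K_Z:=\cov(Z^{n-1})$, and the maximum is over $n\times n$ matrices
$\Gamma,B$ with $B$ strictly lower triangular and
$\tr(\Gamma\Gamma'+BK_ZB')\le nP$.

(F2) \cite[Section III and Appendix A]{Kim}: The feedback capacity
$C(P)=\lim C_n(P)$ is concave, and
\begin{equation}\label{kim}
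C(P)=\sup\ \frac12\int\log\frac{S_Y}{S},\qquad S_Y:=S_V+|1+B|^2S .
\end{equation}
The supremum is over even $S_V\ge0$ and $B\in zH^2$ with real coefficients,
subject to $\int(S_V+|B|^2S)\le P$. It is attained if $S$ is bounded away from
zero. These statements are not affected by the gap found in \cite{DO}; see
\cite{SXH}. The function $S_V$ is the spectrum of the feedback-independent
component.

\section{Problem formulation and the solution}\label{sec:sol}

\subsection{Problem formulation}

A \emph{code} of length $n$ and power $P$ has a message $W$ independent of the
noise, and inputs $u_t$ that are functions of $(W,y^{t-1})$, with
$\sum_{t<n}\E|u_t|^2\le nP$. It is \emph{linear of dimension $d$} if $W$ is a
square-integrable vector in $\bbR^d$ and each $u_t$ is affine in $(W,y^{t-1})$.
The coefficients may depend on $t$ and $n$, and the law of $W$ on $n$. We write
$PE_n(R)$ for the infimum of the error probability over all codes of length $n$
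and power $P$ with $\lceil e^{nR}\rceil$ equally likely messages.

For channel $\calF$, put $\bbA:=[F\ \ G]$ and $\bbC:=[H\ \ D]$. For a symmetric
matrix $X$ of size $m+p$, let $X_s$ and $X_u$ be its diagonal blocks of sizes $m$
and $p$. For $X\succeq0$ define
\[
K(X):=I+\bbC X\bbC',\qquad L(X):=\bbA X\bbC'K(X)^{-1},\qquad
\Ric(X):=\bbA X\bbA'-L(X)K(X)L(X)',
\]
and $f(X):=\frac12\log\det K(X)$. Let
\begin{equation}\label{prog}
C(P):=\max\{f(X):\ X\succeq0,\ \ X_s\preceq\Ric(X),\ \ \tr X_u\le P\}.
\end{equation}
This is the program of \cite{SKH}, written for $\calF$. Our proofs will confirm
that $C(P)$ is the feedback capacity of $\calF$.

In both models $C$ is nonnegative, concave and $O(\log P)$ as $P\to\infty$.
Hence $\varphi(\nu):=\nu C(P/\nu)$ is concave and nondecreasing, with
$\varphi(0+)=0$. For $0<R<C(P)$ there is therefore a unique $\nu\in(0,1)$ with
\begin{equation}\label{nu}
\nu\,C(P/\nu)=R .
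\end{equation}
It is the fraction of the block needed to carry the message when all the energy
is spent there.

\subsection{The coding scheme}\label{sub:scheme}

\textbf{Choice of parameters.}
Let $X^*$ solve \eqref{prog} for $P>0$. We will show that $X^*$ is unique, that
$X^*_s=\Ric(X^*)$, and that $\tr X_u^*=P$. Let $d^*:=\rank X^*$. Factor
$X^*=TT'$, where $T$ has $d^*$ columns, and split $T$ into its first $m$ rows
$T_s$ and its last $p$ rows $T_u$. Put $M:=\bbC T$ and $J:=I+M'M$. By the matrix
inversion lemma, the Riccati equation reads
\[
T_sT_s'=(\bbA TJ^{-1/2})(\bbA TJ^{-1/2})' .
\]
The rows of $T_s$ and of $\bbA TJ^{-1/2}$ thus have the same Gram matrix, so
$T_sU=\bbA TJ^{-1/2}$ for some orthogonal $U$. Set $A:=UJ^{1/2}$ and
$L_1:=(A')^{-1}M'$. Then
\begin{equation}\label{A}
T_sA=FT_s+GT_u,\qquad A'A=I+M'M,\qquad \log|\det A|=C(P).
\end{equation}

\textbf{Encoder and decoder.}
The message is a vector $W\in\bbR^{d^*}$. As in \cite{FS}, a preamble of $m$
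inputs, linear in $W$, steers the channel state to $T_sW$. We discard its outputs
and reset the clock. Starting from $x_0=W$, $\hat x_0=0$, $\hat s_0=0$, we run
\begin{equation}\label{code}
\begin{aligned}
\text{encoder:}\quad& x_{t+1}=Ax_t,\qquad u_t=T_u(x_t-\hat x_t),\\
\text{decoder:}\quad& e_t=y_t-H\hat s_t,\qquad \hat x_{t+1}=A\hat x_t+L_1e_t,\qquad
\hat s_{t+1}=F\hat s_t+T_sL_1e_t
\end{aligned}
\end{equation}
for $k$ steps, and stay silent for the rest of the block. The architecture
\eqref{code} is that of \cite{LE}; the choice of parameters is what changes.

\textbf{Analog and digital messages.}
For an analog source $W\sim\calN(0,I)$, the estimate is $\hat W:=A^{-k}\hat x_k$,
and $\MSE(\hat W):=\E(W-\hat W)(W-\hat W)'$. For digital messages, fix a spacing
$a>0$ and use the points of $w_0+aA^{-k}\bbZ^{d^*}$ in the unit ball. By
averaging over translates, we can choose $w_0$ so that their number is at least
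\begin{equation}\label{count}
\mathrm{vol}_{d^*}\,e^{kC(P)}a^{-d^*},
\end{equation}
where $\mathrm{vol}_d$ is the volume of the unit ball in $\bbR^d$. The decoder
rounds $(\hat x_k-A^kw_0)/a$ to the nearest integer vector.

\subsection{Coding theorems}

\begin{theorem}\label{th:main}
Consider any channel $\calF$, and let $P>0$ and $0<R<C(P)$. The solution $X^*$ of
\eqref{prog} is unique, and $d^*\le m+\min(p,q)$. This bound is attained for
every $m,p,q$. For all large $n$ the following hold at power $P$.

i) The code \eqref{code} transmits $W\sim\calN(0,I_{d^*})$ with
$\det\MSE(\hat W)\le c\,e^{-2nC(P)}$. Every code has
$\det\MSE(\hat W)\ge e^{-2nC(P)}$.

ii) The code \eqref{code} transmits $\lceil e^{nR}\rceil$ messages, each with
error probability at most $\exp\big(-e^{2n(C(P)-R)/d^*}/c\big)$.

iii) Every linear code of dimension less than $d^*$ has
$I(W;y^{n-1})\le n\,(C(P)-1/c)$.

iv) With $\nu$ given by \eqref{nu},
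\[
\log^*\frac1{PE_n(R)}=\frac{(1-\nu)\,n}{\delta+1}+O(1).
\]
\end{theorem}

\begin{theorem}\label{th:stat}
For every channel \eqref{color}, every $P>0$ and every $0<R<C(P)$,
\[
\log^*\frac1{PE_n(R)}=(1-\nu)\,n+o(n).
\]
\end{theorem}

Call a linear code for \eqref{color} \emph{time-invariant} if $u=r+\calG y$ with
$r_t=\Gamma A^tW$, where the row vector $\Gamma$, the matrix $A$ and the strictly
causal filter $\calG(z)$ do not depend on $n$.

\begin{theorem}\label{th:smooth}
Consider the channel \eqref{color}.

i) Let $S$ be positive and real-analytic, and let $P>0$. There is a
time-invariant linear code of finite dimension $d$ that achieves every rate
$R<C(P)$, with error probability at most $\exp(-e^{2n(C(P)-R)/d}/c)$ for large
$n$. If $S$ is not constant, every maximizer of \eqref{kim} has $S_V=0$.

ii) There are a positive $C^\infty$ spectrum $S$ and a power $P>0$ for which
\eqref{kim} has a unique maximizer, and this maximizer has $S_V\ne0$. No
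time-invariant linear code of finite dimension achieves $C(P)$ on this channel.
\end{theorem}

Theorem~\ref{th:smooth} ii) disproves \cite[Corollary~4.4]{Kim} in its stated
generality. Theorems~\ref{th:stat} and~\ref{th:smooth} are proved in
Appendices~\ref{app:stat} and~\ref{app:smooth}. Until then the channel is $\calF$.

\section{The Riccati program}\label{sec:ric}

In this section we bound the information carried by an arbitrary code, and then
study the optimizer of \eqref{prog}. Completing the square gives, for every
matrix $L_0$,
\begin{equation}\label{square}
(\bbA-L_0\bbC)X(\bbA-L_0\bbC)'+L_0L_0'=\Ric(X)+(L(X)-L_0)K(X)(L(X)-L_0)' .
\end{equation}
So $\Ric$ is a minimum of affine maps. It is therefore concave, and so is $C$.
By observability we can choose $L_0$ so that $F_0:=F-L_0H$ is nilpotent. Since
$X\preceq2\diag(X_s,X_u)$, a feasible $X$ satisfies
$X_s\preceq2F_0X_sF_0'+c(1+P)I$. Iterating $m$ times gives
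\begin{equation}\label{compact}
\tr X\le c\,(1+P),
\end{equation}
with $c$ depending only on the channel. Thus the maximum in \eqref{prog} is
attained, and $C(P)=O(\log P)$.

\subsection{The converse bound}

For any code, let $\xi_t:=(s_t',u_t')'$, $X_t:=\E\cov(\xi_t|y^{t-1})$ and
$\Sigma_t:=\E\cov(s_t|y^{t-1})$. Signals at negative times are zero.

\begin{prop}\label{prop:conv}
For every code:

i) $I(W;y_t|y^{t-1})\le f(X_t)$ and $\Sigma_{t+1}\preceq\Ric(X_t)$;

ii) $I(W;y^{k-1})\le k\,C\big(\frac1k\sum_{t<k}\E|u_t|^2\big)$ for all $k\ge1$;

iii) $\tr X_t\le c\,\big(1+\sum_{j=t-m}^t\E|u_j|^2\big)$.
\end{prop}

\begin{remark}
Parts i) and ii) follow the converse argument of \cite{SKH}.
\end{remark}

\begin{proof}
i) Let $\tilde\xi_t:=\xi_t-\E[\xi_t|y^{t-1}]$. The innovation
$\bbC\tilde\xi_t+N_t$ has covariance $K(X_t)$, and the Gaussian law maximizes
entropy. This gives the first bound. The vector
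$\bbA\tilde\xi_t-L(X_t)(\bbC\tilde\xi_t+N_t)$ is the error of an estimate of
$s_{t+1}$ from $y^t$, and has covariance $\Ric(X_t)$. This gives the second.

ii) Let $\bar X:=\frac1k\sum_{t<k}X_t$. Since $\Sigma_0=0$, we have
$\bar X_s\preceq\frac1k\sum_{t<k}\Sigma_{t+1}\preceq\Ric(\bar X)$. So $\bar X$ is
feasible at the stated power, and $I(W;y^{k-1})\le kf(\bar X)$ by concavity.

iii) By observability, $s_t$ is a fixed linear function of $y_j-N_j$ and $u_j$,
$t-m\le j<t$. Estimate $s_t$ by keeping only the terms in $y_j$.
\end{proof}

\subsection{The optimal covariance}

The program \eqref{prog} is strictly feasible. Indeed, for small
$\theta\in(0,1)$, controllability gives
$Y:=\sum_{j\ge0}\theta^{j+1}F^jGG'(F')^j\succ0$, and
$FYF'+GG'=Y/\theta\succ Y$. Thus $X=\ep\diag(Y,I)$ has $X_s\prec\Ric(X)$ and
$\tr X_u<P$ for small $\ep>0$. Hence there are multipliers $\Lambda\succeq0$ and
$\gamma\ge0$ such that every optimizer maximizes
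\[
g(X):=2f(X)+\tr\Lambda(\Ric(X)-X_s)-\gamma\tr X_u
\]
over $X\succeq0$ and satisfies complementary slackness. The maximum of $g$ is
$2C(P)-\gamma P$. Fix one optimizer $X^*$, and put $K_*:=K(X^*)$, $L_*:=L(X^*)$,
\[
Q:=\diag(\Lambda,\gamma I_p),\qquad
\Omega:=Q-\bbC'K_*^{-1}\bbC-(\bbA-L_*\bbC)'\Lambda(\bbA-L_*\bbC),\qquad
\calV:=\ker\Omega\cap\ker\bbC .
\]

\begin{prop}\label{prop:dual}
i) $\Omega\succeq0$, $\Omega X^*=0$ and $Q\succ0$. Every optimizer satisfies
$X_s=\Ric(X)$ and $\tr X_u=P$.

ii) The map $\xi\mapsto(\bbA\xi,\bbC\xi)$ is injective on $\ker\Omega$, and
$|\bbA\xi|_\Lambda=|\xi|_Q$ on $\calV$. In particular
$\rank X^*\le m+\min(p,q)$.

iii) If $X\succeq0$ maximizes $g$, then $\Delta:=X-X^*$ has range in $\calV$, and
$\Ric(X)-\Ric(X^*)=\bbA\Delta\bbA'$.
\end{prop}

\begin{proof}
i) Write $K=K(X)$ and $L=L(X)$. By \eqref{square} with $L_0=L_*$,
\begin{equation}\label{gid}
g(X)=\text{const}-\tr\Omega X-\big[\tr K_*^{-1}K-q-\log\det K_*^{-1}K\big]
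-\tr\Lambda(L-L_*)K(L-L_*)' .
\end{equation}
The bracket and the last trace are nonnegative and vanish to second order at
$X^*$. So the gradient of $g$ at $X^*$ is $-\Omega$, and optimality gives
$\Omega\succeq0$ and $\Omega X^*=0$. The diagonal blocks of $\Omega\succeq0$ read
\[
\Lambda\succeq H'K_*^{-1}H+(F-L_*H)'\Lambda(F-L_*H),\qquad
\gamma I\succeq D'K_*^{-1}D+(G-L_*D)'\Lambda(G-L_*D).
\]
By the first, $\ker\Lambda$ is an $F$-invariant subspace of $\ker H$, so
$\Lambda\succ0$. By the second, $\gamma=0$ would force $D=0$ and $G=0$. Thus
$Q\succ0$, and complementary slackness gives the two equalities.

ii) On $\ker\Omega$ we have
$|\xi|_Q^2=|\bbC\xi|^2_{K_*^{-1}}+|(\bbA-L_*\bbC)\xi|^2_\Lambda$. Both claims
follow, and $\rank X^*\le\dim\ker\Omega\le m+q$. The bound $m+p$ is the size of
$X^*$.

iii) By \eqref{gid}, $\Omega X=0$, $K=K_*$ and $L=L_*$. The last two equalities
give the formula for $\Ric$, and also $\bbC\Delta\bbC'=0$ and
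$\bbA\Delta\bbC'=0$. The columns of $\Delta\bbC'$ lie in $\ker\Omega$, so they
vanish by ii). Hence $\bbC\Delta=0$ and $\Omega\Delta=0$.
\end{proof}

\begin{remark}
In the setting of \cite{LE}, $p=q=D=1$, $m\ge1$, and $F-GH$ has an eigenvector
$s$ whose eigenvalue $\lambda$ satisfies $|\lambda|<1$. The vector $\xi=(s,-Hs)$
has $\bbC\xi=0$ and $\bbA\xi=\lambda s$. By ii), extended to complex vectors,
$\xi\notin\ker\Omega$. So $d^*\le m$, which recovers the bound of \cite{LE,SH}.
\end{remark}

The next lemma shows that deviations from $X^*$ that lose no rate must grow
exponentially. Let $\|\Delta\|_Q$ be the Frobenius norm of
$Q^{1/2}\Delta Q^{1/2}$.

\begin{lemma}\label{lem:grow}
There is $\theta<1$ with the following property. If
$\Delta_0,\dots,\Delta_{m+1}$ are symmetric, have range in $\calV$, and satisfy
$(\Delta_{t+1})_s=\bbA\Delta_t\bbA'$, then
$\|\Delta_0\|_Q\le\theta\|\Delta_{m+1}\|_Q$. Consequently $X^*$ is the only
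optimizer of \eqref{prog}.
\end{lemma}

\begin{proof}
Put $Y_t:=(\Delta_t)_s$. Since $\bbA$ is an isometry on $\calV$,
\[
\|\Delta_t\|_Q=\|\diag(Y_{t+1},0)\|_Q\le\|\Delta_{t+1}\|_Q .
\]
Suppose that $\|\Delta_0\|_Q=\|\Delta_{m+1}\|_Q$. Then $\Delta_t=\diag(Y_t,0)$ and
$HY_t=0$ for $1\le t\le m+1$. For $1\le t\le m$ we have $Y_{t+1}=FY_tF'$, and $F$
is injective on the range of $Y_t$. So $F$ maps that range onto the range of
$Y_{t+1}$. It follows that $HF^jY_1=0$ for $0\le j\le m$. By observability
$Y_1=0$, and all the $\Delta_t$ vanish. The sequences with
$\|\Delta_{m+1}\|_Q=1$ form a compact set, on which we have just shown that
$\|\Delta_0\|_Q<1$. This gives $\theta$.

If $X$ is another optimizer, Proposition~\ref{prop:dual} shows that the constant
sequence $\Delta_t=X-X^*$ satisfies the hypotheses. Hence $X=X^*$.
\end{proof}

\section{Achievability of the capacity with the least dimension}\label{sec:ach}

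We now analyze the code \eqref{code} and show that its dimension cannot be
reduced.

\begin{prop}\label{prop:code}
Let $\tilde x_t:=x_t-\hat x_t$ in \eqref{code}. Then
$s_t-\hat s_t=T_s\tilde x_t$. If $W\sim\calN(0,I)$, or if $W$ is a fixed point of
the unit ball, then $\tilde x_t$ is Gaussian,
$\E\tilde x_t\tilde x_t'\preceq I$, and $\E|u_t|^2\le P$ for all $t$. The
preamble uses expected energy at most $c(1+P)$, with $c$ depending only on the
channel.
\end{prop}

\begin{proof}
The identity holds at $t=0$. If it holds at $t$, then
$e_t=M\tilde x_t+N_t$, and \eqref{A} gives
\[
s_{t+1}-\hat s_{t+1}=T_s(A\tilde x_t-L_1e_t)=T_s\tilde x_{t+1},\qquad
\tilde x_{t+1}=(A')^{-1}(\tilde x_t-M'N_t).
\]
So $\E\tilde x_t\tilde x_t'\preceq I$ implies
$\E\tilde x_{t+1}\tilde x_{t+1}'\preceq(A')^{-1}(I+M'M)A^{-1}=I$. Then
$\E|u_t|^2\le\tr T_uT_u'=P$. The last claim follows from controllability and
\eqref{compact}.
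\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} i) and ii)]
Take $k=n-k_0$, where the constant $k_0\ge m$ is such that $k_0P$ covers the
energy of the preamble. The code then has power $P$.

For i), $W-\hat W=A^{-k}\tilde x_k$, so $\det\MSE(\hat W)\le e^{-2kC(P)}$. For any
code, $-\frac12\log\det\MSE(\hat W)\le I(W;y^{n-1})\le nC(P)$ by
Proposition~\ref{prop:conv}.

For ii), \eqref{count} allows the spacing $a=e^{n(C(P)-R)/d^*}/c$. Rounding fails
only if some coordinate of $\tilde x_k$ has modulus at least $a/2$. Each
coordinate has mean in $[-1,1]$ and variance at most $1$. So the error
probability is at most $2d^*\exp(-(a/2-1)^2/2)$ once $a\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} iii)]
We use a turnpike argument, as in optimal control. If the claim fails, there are
linear codes of dimension less than $d^*$, with lengths $n\to\infty$, such that
$I(W;y^{n-1})\ge nC(P)-o(n)$. For these codes $\tilde\xi_t$ is a linear image of
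$W-\E[W|y^{t-1}]$, so $\rank X_t<d^*$. Define
\[
\sigma_t:=\big[g(X^*)-g(X_t)\big]+\tr\Lambda(\Ric(X_t)-\Sigma_{t+1}).
\]
Both terms are nonnegative. Telescoping and Proposition~\ref{prop:conv} give
\[
\sum_{t<n}\sigma_t=n(2C(P)-\gamma P)-2\sum_{t<n}f(X_t)-\tr\Lambda\Sigma_n
+\gamma\sum_{t<n}\tr(X_t)_u\le o(n),
\]
and also $\sum_{t<n}\tr X_t\le cn$.

Fix $j$ and let $\ell:=j(m+1)$. By Markov's inequality, some window of $\ell+1$
consecutive times has $\sum\sigma_t=o(1)$ and $\sum\tr X_t\le c(\ell+1)$, with $c$
independent of $\ell$. Along a subsequence, the matrices in this window converge
to $Y_0,\dots,Y_\ell$. These limits maximize $g$, have rank less than $d^*$, and
satisfy $(Y_{t+1})_s=\Ric(Y_t)$. By Proposition~\ref{prop:dual} iii) and
Lemma~\ref{lem:grow},
\[
\|Y_0-X^*\|_Q\le\theta^j\|Y_\ell-X^*\|_Q\le c\,\theta^j(\ell+1).
\]
The right side tends to $0$ as $j\to\infty$. But $X^*$ has positive distance from
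the matrices of rank less than $d^*$, a contradiction.
\end{proof}

\section{The optimal order of error decay}\label{sec:tower}

This section proves Theorem~\ref{th:main} iv). Both directions use the two-phase
picture that \cite{GN} developed for the AWGN channel. The first $\nu n$ steps
carry the message, and each later round trip adds one exponentiation.

\subsection{Achievability}

As in \cite{GN}, the second phase sends a strongly amplified decision error,
which is almost always zero. We must also handle a vector message and the
interference that a wrong decision leaves in the channel.

\begin{lemma}\label{lem:refine}
Allow the noise in $\calF$ to be any zero-mean Gaussian process, not necessarily
white, with $\E|N_t|^2\le c_0$. Let the messages be labelled by
$\omega\in\bbZ^d$, $d\le c_0$. Suppose that at some time $t$ the receiver knows
$s_t-\Psi\omega$ and $o:=\omega+\zeta$. Here $\Psi$ is a fixed matrix with
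$\|\Psi\|\le c_0$, and for each message $\zeta$ is Gaussian with
$\E|\zeta|^2\le c_0$. Then, for every $r$, a further $r(\delta+1)$ channel uses of
expected energy at most $c$ give an error probability $\ep$ with
$\log^*(1/\ep)\ge r-c$. This holds for each message, and $c$ depends only on
$(F,G,H,D)$ and $c_0$.
\end{lemma}

\begin{proof}
Let $\kappa_0:=1$, $\kappa_i:=\lceil e^{\kappa_{i-1}}\rceil$, and let $\pi_i$ be
the row vector $(\kappa_i,\kappa_i^2,\dots,\kappa_i^d)$. Then
\begin{equation}\label{dist}
|v|^2+(\pi_iv)^2\ge\kappa_i^2\qquad\text{for all nonzero }v\in\bbZ^d .
\end{equation}
Indeed, if $|v|<\kappa_i$, the first nonzero coordinate of $v$ is not divisible
by $\kappa_i$, so $\pi_iv$ is a nonzero multiple of $\kappa_i$.

Fix vectors $a,b$ with $a'D_\delta b=1$. Let $\hat\omega_0$ be an integer vector
nearest to $o$, and let $\Psi_1:=\Psi$. Round $i\ge1$ starts at a time $t$ at which
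the receiver knows $s_t-\Psi_i\omega$. The transmitter sends
\[
u_t=b\,(\pi_i-a'HF^\delta\Psi_i)(\omega-\hat\omega_{i-1}),
\]
followed by $\delta$ zeros. For the next round we can take
$\Psi_{i+1}:=F^{\delta+1}\Psi_i+F^\delta Gb(\pi_i-a'HF^\delta\Psi_i)$, and by
induction $\|\Psi_i\|\le c^i\kappa_i^d$.

Since $y_{t+\delta}=HF^\delta s_t+D_\delta u_t+N_{t+\delta}$, the receiver can
compute $o_i:=\pi_i\omega+a'N_{t+\delta}$. It chooses $\hat\omega_i$ to minimize
$|o-v|^2+(o_i-\pi_iv)^2$ over $v\in\bbZ^d$. Let
$\varrho^2:=|\zeta|^2+(a'N_{t+\delta})^2$. By the triangle inequality and
\eqref{dist}, $|\hat\omega_i-\omega|\le2\varrho$, and $\hat\omega_i=\omega$ unless
$2\varrho\ge\kappa_i$. Since $\varrho$ has Gaussian tails,
\[
\Pr(\hat\omega_i\ne\omega)\le\E|\hat\omega_i-\omega|^2\le c\,e^{-\kappa_i^2/c}.
\]
This also holds for $i=0$. So round $i$ uses expected energy at most
$c^i\kappa_i^{2d}e^{-\kappa_{i-1}^2/c}$. These numbers are summable, because
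$\kappa_i\le2e^{\kappa_{i-1}}$ and $\kappa_{i-1}\ge i$. Finally,
$\log^*\kappa_r\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} iv), achievability]
Run \eqref{code} for $k$ steps, designed for a power $P'\le P/\nu$ and with
spacing $a=1$. Thus $W=w_0+A^{-k}\omega$. By Proposition~\ref{prop:code},
Lemma~\ref{lem:refine} applies with $o=\hat x_k-A^kw_0$, $\zeta=-\tilde x_k$ and
$\Psi=T_s$. By \eqref{compact}, its constants do not depend on $k$ or $P'$. Let
the constant $E_0$ bound the energy of the preamble and the second phase together.

Take $k:=\lceil\nu n\rceil+j$ and $P':=(nP-E_0)/k$, so that the total energy is at
most $nP$. The concavity of $C$ and of $\varphi$ gives
\[
kC(P')\ge\Big(1-\frac{E_0}{nP}\Big)\,n\varphi(k/n)\ge nR+j\,(C(P)-R)-\frac{E_0C(P)}P .
\]
For a large constant $j$, \eqref{count} therefore provides $\lceil e^{nR}\rceil$
messages. There is time left for $r=\lfloor(n-m-k)/(\delta+1)\rfloor$ rounds,
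which proves the lower bound on $\log^*(1/PE_n(R))$.
\end{proof}

\subsection{Converse}

Fix a code with $\lceil e^{nR}\rceil$ messages, and extend it by zero inputs from
time $n$ on. Let $\ep_t$ be the least error probability of a decision based on
$y^{t-1}$. Let $\eta_t$ be the conditional entropy of $W$ given $y^{t-1}$, and let
$V_t:=1+\tr X_t$.

\begin{lemma}\label{lem:step}
For all $t\ge0$,
\[
\text{(a) }\ \eta_t-\eta_{t+1}\le c\log(1+V_t),\qquad
\text{(b) }\ \eta_t-\eta_{t+1}\le c\sqrt{\ep_tV_t},\qquad
\text{(c) }\ \log\frac1{\ep_{t+\delta+1}}\le\frac{cV_t}{\ep_t}.
\]
\end{lemma}

\begin{proof}
Since $\eta_t-\eta_{t+1}=I(W;y_t|y^{t-1})$, (a) follows from
Proposition~\ref{prop:conv} i).

(b) Let $\chi$ indicate that the best decision from $y^{t-1}$ is wrong. Its
entropy is at most $2\sqrt{\ep_t}$. Given $\chi=0$, $W$ is a function of
$y^{t-1}$. Given $\chi=1$, the second moment of $\bbC\tilde\xi_t$ is at most
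$cV_t/\ep_t$, and $N_t$ is still independent of $(W,y^{t-1})$. Hence
\[
I(W;y_t|y^{t-1})\le2\sqrt{\ep_t}+I(W;y_t|y^{t-1},\chi)
\le2\sqrt{\ep_t}+\ep_t\,\frac q2\log\Big(1+\frac{cV_t}{\ep_t}\Big).
\]
Now use $\log(1+x)\le\sqrt x$.

(c) By the definition of $\delta$, the block $(y_t,\dots,y_{t+\delta})$ equals
$\Theta\xi_t$ plus white noise, for a fixed matrix $\Theta$. Let $\Pr_0$ be the
law of $(W,y^{t+\delta})$ obtained by replacing $\Theta\xi_t$ with
$\Theta\E[\xi_t|y^{t-1}]$. Its divergence from the true law is
$\frac12\tr\Theta X_t\Theta'$. Under $\Pr_0$ the block is independent of $W$ given
$y^{t-1}$, so every decoder errs with probability at least $\ep_t$. Apply the data
processing inequality to the error event of the best decoder. It gives
$\ep_t\log(1/\ep_{t+\delta+1})-\log2\le\frac12\tr\Theta X_t\Theta'$.
\end{proof}

We will iterate (c) by means of the following fact:
\begin{equation}\label{iter}
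\text{if } v\ge1,\ x_l\ge1 \text{ and } x_{l+1}\le e^{vx_l}\text{ for all }l,
\quad\text{then}\quad \log^*x_l\le l+\log^*(2vx_0).
\end{equation}
Indeed, $\bar x_l:=2vx_l$ satisfies
$\bar x_{l+1}\le\bar x_le^{\bar x_l/2}\le e^{\bar x_l}$. The crude bounds
$V_t\le cn$ and $\ep_t\ge1/(cn)$ at the start of the iteration would cost a term
$\log^*n$. We avoid it by choosing the starting time carefully.

\begin{proof}[Proof of Theorem~\ref{th:main} iv), converse]
Use the multipliers at power $P/\nu$. They give $C(x)\le\alpha+\beta x$ for all
$x\ge0$, with equality at $P/\nu$, where $\beta=\gamma/2>0$. Thus
$\alpha\nu+\beta P=R<C(P)\le\alpha+\beta P$, and so $\alpha>0$. Let
$b_t:=\sum_{i\ge t}\E|u_i|^2$ be the energy left at time $t$. By
Proposition~\ref{prop:conv},
\begin{equation}\label{eta}
\eta_t\ge nR-\alpha t-\beta(nP-b_t)=\alpha(\nu n-t)+\beta b_t,\qquad
V_t\le c\,(1+b_{t-m}).
\end{equation}

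1) \emph{The starting time.} Let $t_0:=\lfloor\nu n-2/\alpha\rfloor$, so that
$\eta_{t_0}\ge2$. If $\eta_n>2^{-n}$, Fano's inequality gives
$2^{-n}\le cn\sqrt{\ep_n}$. Then $\log^*(1/\ep_n)=o(n)$, and we are done since
$\nu<1$. Otherwise there is a least $j\ge1$ with $\eta_{t_0+j}\le2^{-j}$, and
$k:=t_0+j\le n$. By minimality, $\eta_{k-1}-\eta_k\ge2^{-j}$.

2) \emph{Little energy is left near time $k$.} For $0\le i\le k$, \eqref{eta}
gives $\beta b_{k-i}\le\alpha j+\eta_{k-i}$. Bounding $\eta_{k-i}-\eta_k$ by (a), we
obtain
\[
b_{k-i}\le c\,\big(j+i\log(2+b_{k-i-m})\big).
\]
This also holds for $i>k$, because then $b_{k-i}\le nP\le ck$. Let
$\bar b:=\max_{i\ge0}b_{k-i}/(1+i)^2$. At a maximizing $i$,
\[
\bar b\,(1+i)^2\le c\,\big(j+i\log(2+\bar b(1+i+m)^2)\big).
\]
Hence $\bar b\le c(j+\log(2+\bar b))$, and so $\bar b\le cj$. By \eqref{eta},
$V_t\le cj$ for all $t\ge k-1$.

3) \emph{Iteration.} Part (b) at time $k-1$ now gives $1/\ep_{k-1}\le cj4^j$.
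Apply (c) and \eqref{iter} to $x_l:=1/\ep_{k-1+l(\delta+1)}$, with $v=cj$. Since
$\ep_t$ is nonincreasing,
\[
\log^*\frac1{\ep_n}\le\Big\lceil\frac{n-k+1}{\delta+1}\Big\rceil+\log^*(cj^24^j)
\le\frac{(1-\nu)n}{\delta+1}+c+\Big[\log^*(cj^24^j)-\frac j{\delta+1}\Big].
\]
The bracket is bounded above uniformly in $j$.
\end{proof}

\section{Example}\label{sec:ex}

The following channel attains the bound on $d^*$, which completes the proof of
Theorem~\ref{th:main}. Let $r:=\min(p,q)$. Take the transfer function
$\diag(z^m,1,\dots,1)$ of size $r$, padded with zeros to size $q\times p$. The
state consists of the last $m$ values of the first input.

A feasible $X$ satisfies $X_s\preceq\bbA X\bbA'$, so no diagonal entry of $X_s$
exceeds $(X_u)_{11}$. Hence $\tr\bbC X\bbC'\le P$ and
$f(X)\le\frac r2\log(1+P/r)$. Now let $X$ be diagonal, with entries $P/r$ on the
$m$ states and the first $r$ inputs, and zeros elsewhere. Then $L(X)=0$,
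$\Ric(X)=X_s$, and $f(X)$ meets the bound. So this matrix is $X^*$, and $d^*=m+r$.

For $r=1$ this is an AWGN channel with $m$ extra delays in the loop. The delays do
not change the capacity. They raise the least dimension of a capacity-achieving
linear code from $1$ to $m+1$, and they divide the height of the tower by $m+1$.

\section{Conclusions and future work}

For finite-order Gaussian channels with feedback, one convex program determines
the capacity, a linear code of the least possible dimension, and, together with
the delay, the number of exponentiations in the best error probability. For
scalar channels, finite-dimensional time-invariant codes stay optimal under
positive analytic noise spectra and can fail under smooth ones.

Two questions remain. We have not determined the size of the $o(n)$ term in
Theorem~\ref{th:stat}, and Theorem~\ref{th:smooth} ii) does not address
time-varying codes. We also note that the second phase in Section~\ref{sec:tower}
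uses enormous amplitudes with tiny probability. Like the scheme of \cite{GN}, it
depends on noiseless feedback and on a constraint on expected power only.

\appendices

\section{Proof of Theorem \ref{th:stat}: Arbitrary stationary noise}\label{app:stat}

\subsection{Converse}

Fix $\nu_1\in(0,\nu)$ and let $k:=\lceil\nu_1n\rceil$. By (F1) and (F2),
$I(W;y^{k-1})\le kC_k(P/\nu_1)=n\varphi(\nu_1)+o(n)$. Since $\varphi(\nu_1)<R$,
Fano's inequality gives $\ep_k\ge1/c$ for large $n$.

Given $(W,y^{t-1})$, the output $y_t$ is Gaussian. Its variance is deterministic
and at least $\exp\int\log S>0$. Its mean is $u_t+\E[Z_t|Z^{t-1}]$, which has
second moment at most $cn$. Repeat the proof of Lemma~\ref{lem:step}(c), replacing
this mean by zero. We obtain $\log(1/\ep_{t+1})\le cn/\ep_t$. By \eqref{iter},
$\log^*(1/\ep_n)\le n-k+\log^*(cn)$. Now let $\nu_1\uparrow\nu$.

\subsection{Achievability}

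Fix $\nu_1\in(\nu,1)$. Choose $P'<P/\nu_1$ and $\ell$ with $\nu_1C_\ell(P')>R$,
and let $(\Gamma,B)$ attain $C_\ell(P')$. We use $j:=\lfloor\nu_1n/\ell\rfloor$
blocks of length $\ell$. In block $i=0,\dots,j-1$, with noise vector $Z_{(i)}$, the
input is $\Gamma x_i+BZ_{(i)}$, where $x_i\in\bbR^\ell$ is defined below. The
receiver multiplies the output block by $K_Z^{-1/2}(I+B)^{-1}$ and obtains
\[
e_i=Mx_i+N_i,\qquad M:=K_Z^{-1/2}(I+B)^{-1}\Gamma,\qquad
N_i:=K_Z^{-1/2}Z_{(i)}\sim\calN(0,I).
\]
Let $A:=(I+M'M)^{1/2}$, so that $\log\det A=\ell C_\ell(P')$. For signs
$\varsigma_i=\pm1$, set $x_0:=\varsigma_0W$ and
\[
x_{i+1}:=\varsigma_{i+1}(Ax_i-A^{-1}M'e_i)=\varsigma_{i+1}A^{-1}(x_i-M'N_i).
\]
The signs neutralize the correlation between the noise in different blocks. Sign
modulation is a familiar device in multiuser feedback codes; see \cite{Kramer}.

First let $W\sim\calN(0,I)$, and let the signs be independent and uniform.
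Averaging over $\varsigma_i$ gives $\E x_iN_i'=0$, and then $\E x_ix_i'=I$ by
induction. So the expected energy is at most $\nu_1nP'$, and $\E|x_j|^2=\ell$. Fix
$P''$ with $\nu_1P'<P''<P$. By Markov's inequality, some fixed choice of signs has
expected energy at most $nP''$ and $\E|x_j|^2\le c$. For a fixed message $w$, each
of these two quantities is a constant plus a nonnegative quadratic form in $w$.
Hence both bounds also hold for every fixed $w$ in the unit ball.

As in \eqref{count}, some translate $w_0+A^{-j}\bbZ^\ell$ has at least
$\mathrm{vol}_\ell\,e^{j\ell C_\ell(P')}\ge e^{nR}$ points in the unit ball, for
large $n$. Write $W=w_0+A^{-j}\omega$. The first form of the recursion shows that
the receiver knows $A^jW-\varsigma_0\cdots\varsigma_jx_j$, and therefore
$\omega-\varsigma_0\cdots\varsigma_jx_j$. Lemma~\ref{lem:refine} applies with
$m=\delta=0$ and $r=n-j\ell$. The total energy is at most $nP''+c\le nP$, and
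$\log^*(1/PE_n(R))\ge(1-\nu_1)n-c$. Now let $\nu_1\downarrow\nu$. \qed

\section{Proof of Theorem \ref{th:smooth}: Analytic and smooth spectra}\label{app:smooth}

Write $\Phi:=1+B$. The power of a pair $(S_V,B)$ equals
$\int(S_Y-2S\re\Phi+S)$.

\subsection{Analytic spectra}

The optimality conditions below are of the kind found in \cite{Kim}. The argument
with Fourier coefficients extends the one used for rational spectra in \cite{SXH}.
Constant spectra are covered by the SK code, so assume that $S$ is not constant.

1) \emph{Optimality conditions.} By (F2) a maximizer exists. The function $C$ is
concave and unbounded, so it has a supporting line at $P$ of some slope
$1/(2\lambda)>0$. Hence the maximizer also maximizes
$\int\big(\log S_Y-(S_Y-2S\re\Phi)/\lambda\big)$ over all pairs of finite power.
Pointwise maximization over $S_Y\ge|\Phi|^2S$ gives $S_Y=\max(\lambda,|\Phi|^2S)$.
The resulting value of $\log S_Y-S_Y/\lambda$ is a $C^1$ function of $|\Phi|^2S$,
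with bounded derivative $-\mu$, where $\mu:=1/\lambda-1/S_Y$. Differentiating in
the direction $z^j$, $j\ge1$, gives $\re\int z^j(S-\lambda\mu S\bar\Phi)=0$. These
integrals are real by symmetry. Therefore
\begin{equation}\label{EL}
h:=S-\lambda\mu S\bar\Phi\in H^2,\qquad\text{and}\qquad S_Y-\lambda=\Phi S-\Phi h .
\end{equation}

2) \emph{The filter is analytic.} The product of a real-analytic function and an
$H^2$ function has exponentially decaying Fourier coefficients at negative indices.
By \eqref{EL}, so does $S_Y$. Being real, $S_Y$ is real-analytic. If
$S_Y\equiv\lambda$, then $S=h$ is a real $H^2$ function, hence constant, which we
excluded. So $S_Y>\lambda$ except at finitely many points. Thus $S_V=0$, and $\mu$
is real-analytic and not identically zero.

Next consider $\lambda\mu S\Phi=S-\bar h$. The left side has exponentially decaying
coefficients at negative indices, and the right side at positive indices. So
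$\Phi$ is a quotient of real-analytic functions on the circle, and it has no poles
there because $\Phi\in L^2$. Hence $\Phi$ is holomorphic near the closed disk. On
the circle $|\Phi|^2=S_Y/S>0$. So $\Phi$ has finitely many zeros $z_1,\dots,z_d$ in
the disk, counted with multiplicity. By Jensen's formula,
$C(P)=\int\log|\Phi|=-\sum_i\log|z_i|$.

3) \emph{The code.} We pass from the filter to a code as in \cite{Elia,Kim}. Let
$\pi(z):=\prod_i(1-z/z_i)$, a real polynomial. Let $r(z)=\sum_tr_tz^t$ be the series
with $(r_0,\dots,r_{d-1})'=W$ for which $\pi r$ is a polynomial of degree less than
$d$. Then $(r_k,\dots,r_{k+d-1})'=A^kW$, where $A$ is a companion matrix with
$\log|\det A|=C(P)$. Take $\calG:=1-1/\Phi$. As formal power series,
\[
u=\Phi r+BZ,\qquad y/\Phi=r+Z .
\]
Both $\Phi r$ and $B$ have exponentially decaying coefficients. So for $|W|\le1$,
the first $k+d$ inputs have expected energy at most $kP+c$. The receiver learns
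$A^kW$ up to the Gaussian error $(Z_k,\dots,Z_{k+d-1})'$, whose covariance does not
depend on $k$. With $k=n-O(1)$, the lattice and the rounding decoder of
Section~\ref{sub:scheme} give the stated error bound. \qed

\subsection{A smooth counterexample}

1) \emph{Construction.} Choose nonzero even $C^\infty$ functions $v,w$ on the
circle, with disjoint supports, $0\le v\le\frac12$ and $w\ge0$. We work in the
Wiener algebra of absolutely convergent Fourier series. Let $[\,\cdot\,]_+$ keep the
terms $z^j$ with $j\ge1$. For real $\rho$ with $\|\rho-1\|<1$, define
\[
\Phi_\rho:=\exp\big[\log(1-v)-\log\rho\big]_+ .
\]
Then $\Phi_\rho\in H^2$, $\Phi_\rho(0)=1$, and $|\Phi_\rho|^2=\lambda(1-v)/\rho$ for
a constant $\lambda>0$ depending on $\rho$. For small $\ep>0$, the smooth map
\[
\rho\mapsto1+2\ep\re\big[w(\Phi_\rho-1)\big]_+
\]
is a contraction of the ball $\|\rho-1\|\le\frac12$ into its interior. Let $\rho$ be
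its fixed point. It is even, because the map preserves evenness.

To see that $\rho$ is $C^\infty$, rotate $v$ and $w$ by an angle $\tau$. The map
depends smoothly on $\tau$, and its contraction constant is unchanged. So its fixed
point depends smoothly on $\tau$. By uniqueness, that fixed point is the rotation of
$\rho$. Evaluating it at $z=1$ proves the claim.

Now set $\Phi:=\Phi_\rho$, $B:=\Phi-1$, and
\[
S:=\rho+\ep w\ge\tfrac12,\qquad S_V:=\lambda v,\qquad P:=\int(S_V+|B|^2S).
\]
Then $S_Y=\lambda+\ep w|\Phi|^2$. Since $vw=0$, the function
$\mu:=1/\lambda-1/S_Y\ge0$ satisfies $\mu S_V=0$ and $\lambda\mu S=\ep w$. By the
fixed point equation, $h:=S-\ep w\bar\Phi=\rho-\ep w\bar B$ has no Fourier
coefficients at negative indices.

2) \emph{Optimality and uniqueness.} Let $(\tilde S_V,\tilde B)$ be any pair of
power at most $P$, with output spectrum $\tilde S_Y$. Put $\Delta:=\tilde B-B\in zH^2$.
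Then
\[
\int(\tilde S_Y-S_Y)\le2\re\int\Delta S,\qquad
\lambda\int\mu(\tilde S_Y-S_Y)\ge\ep\int w\,\big(2\re\Delta\bar\Phi+|\Delta|^2\big).
\]
Using $\log x\le x-1$ and $\int\Delta h=0$, we obtain
\[
\lambda\int\log\frac{\tilde S_Y}{S_Y}\le\int(1-\lambda\mu)(\tilde S_Y-S_Y)
\le2\re\int\Delta h-\ep\int w|\Delta|^2=-\ep\int w|\Delta|^2 .
\]
So $(S_V,B)$ is a maximizer. If the other pair is also a maximizer, then
$\tilde S_Y=S_Y$, and $\Delta$ vanishes on an arc. An $H^2$ function that vanishes on
an arc is zero. Hence the maximizer is unique, and it has $S_V=\lambda v\ne0$.

3) \emph{Time-invariant codes.} Consider such a code, of dimension $d$, and define
$\tilde\Phi=1+\tilde B:=1/(1-\calG)$. Then $u=\tilde\Phi r+\tilde BZ$ and
$y=\tilde\Phi r+\tilde\Phi Z$. If the code has power $P$ for arbitrarily large $n$,
then $\tilde B\in zH^2$ because $S\ge\frac12$, and $\int|\tilde B|^2S\le P$.

The covariance of $y^{n-1}$ is $K_1+K_2$, where $K_1$ comes from $\tilde\Phi r$ and
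$K_2$ from $\tilde\Phi Z$. The matrix $K_1$ has rank at most $d$ and trace at most
$nP$. So for every $\eta>0$,
\[
2I(W;y^{n-1})\le\log\det(K_2+\eta I)+d\log(1+nP/\eta)-\log\det K_Z .
\]
The process $\tilde\Phi Z$ approaches its stationary version in mean square. Hence
$K_2$ differs from the Toeplitz matrix of $|\tilde\Phi|^2S$ by $o(n)$ in trace norm.
Apply Szeg\H{o}'s limit theorem, and then let $\eta\to0$. The information rate is at
most $\int\log|\tilde\Phi|$. This is the value of the feasible pair $(0,\tilde B)$ in
\eqref{kim}, which is less than $C(P)$ by step 2). By Fano's inequality, the code
does not achieve $C(P)$. \qed

\begin{thebibliography}{99}
\small

\bibitem{SK} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive
noise channels with feedback, Part I,'' and J.~P.~M. Schalkwijk, ``Part II,''
\emph{IEEE Trans. Inf. Theory}, vol.~12, 1966.

\bibitem{Butman} S.~Butman, ``A general formulation of linear feedback
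communication systems with solutions,'' \emph{IEEE Trans. Inf. Theory}, vol.~15, 1969.

\bibitem{CP} T.~M. Cover and S.~Pombra, ``Gaussian feedback capacity,''
\emph{IEEE Trans. Inf. Theory}, vol.~35, 1989.

\bibitem{YKT} S.~Yang, A.~Kav\v{c}i\'c, and S.~Tatikonda, ``On the feedback capacity
of power-constrained Gaussian noise channels with memory,'' \emph{IEEE Trans. Inf.
Theory}, vol.~53, 2007.

\bibitem{Elia} N.~Elia, ``When Bode meets Shannon: Control-oriented feedback
communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol.~49, 2004.

\bibitem{LE} J.~Liu and N.~Elia, ``Gaussian channels with feedback: Optimality,
fundamental limitations, and connections of communication, estimation, and
control,'' arXiv:cs/0512097, 2005.

\bibitem{Kim} Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{DO} M.~S. Derpich and J.~{\O}stergaard, ``Comments on `Feedback capacity of
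stationary Gaussian channels','' \emph{IEEE Trans. Inf. Theory}.

\bibitem{FS} D.~Fay and O.~Sabag, ``Feedback capacity of stationary Gaussian channels:
An optimal Schalkwijk--Kailath scheme,'' arXiv:2609.12069, 2026.

\bibitem{SXH} J.~Su, Y.~Xu, and G.~Han, ``Variational characterization of Gaussian
feedback capacity: Approximation and attainment,'' arXiv:2609.15977, 2026.

\bibitem{SH} J.~Su and G.~Han, ``Feedback capacity of ARMA Gaussian channels: A Hermite
interpolation approach,'' arXiv:2612.26803, 2026.

\bibitem{SKH} O.~Sabag, V.~Kostina, and B.~Hassibi, ``Feedback capacity of MIMO Gaussian
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023; arXiv:2106.01994.

\bibitem{Gattami} A.~Gattami, ``Feedback capacity of Gaussian channels revisited,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{RE} A.~Rawat and N.~Elia, ``Feedback capacity of ISI MIMO channel with colored
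noise,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2021.

\bibitem{Zig} K.~Sh. Zigangirov, ``Upper bounds for the error probability for channels
with feedback,'' \emph{Probl. Inf. Transm.}, vol.~6, 1970.

\bibitem{GN} R.~G. Gallager and B.~Nakibo\u{g}lu, ``Variations on a theme by Schalkwijk
and Kailath,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, pp.~6--17, 2010.

\bibitem{Ihara} S.~Ihara, ``Upper bounds of error probabilities for stationary Gaussian
channels with feedback,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012.

\bibitem{Kramer} G.~Kramer, ``Feedback strategies for white Gaussian interference
networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\end{thebibliography}

\end{document}
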